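\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[On the necessity of Grinenko's condition]
{On the necessity of Grinenko's rigidity condition for del Pezzo fibrations over ${\mathbb P}^1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZA}{{\mathbb Z}}
\newcommand{\QA}{{\mathbb Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\begin{abstract}
A theorem of Grinenko asserts that on a birationally rigid Mori fibration
$V/\PP^1$ into del Pezzo surfaces of degree at most 3, a linear system in
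$|n(-K_V)+mF|$ without fixed components has $m\ge0$. We show that this is
false as stated: there is a rigid cubic fibration with seven points of type
$\frac12(1,1,1)$ on which $|-2K_V-F|$ has no fixed components. We give a short
proof of the assertion in degree 1, for Gorenstein $V$ in degree 2, and for
smooth $V$ in degree 3.
\end{abstract}
\maketitle

Pukhlikov proved the first rigidity theorems for del Pezzo fibrations
(\cite{Pukh}), and Corti recast his method in terms of a local inequality
(\cite{Corti2}). Grinenko conjectured that a fibration of degree 1, 2 or 3 is
rigid exactly when no system in $|n(-K_V)+mF|$ with $m<0$ is free of fixed
components. The main theorem of \cite{Grin} states that this condition is
necessary, for arbitrary $\QA$-factorial terminal singularities. Sufficiency
is known to fail for singular fibrations (\cite{Ahm}), and is now conjectured
for semistable ones (\cite{BCZ}, \cite{AFK}). Okada observed that necessity
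fails for a weaker notion of rigidity (\cite{Okada}); his example is not rigid
in the sense of \cite{Grin}.

The aim of this work was a simpler proof of Grinenko's theorem at full
strength. That aim cannot be met, because the statement is false
(theorem \ref{counter}). We do obtain a simple proof in degree 1, for
Gorenstein fibrations of degree 2, and for smooth ones of degree 3
(theorem \ref{positive}). It keeps Grinenko's idea of applying involutions to
the complete linear system, but one run of the minimal model program replaces
the Sarkisov program, and the action of the involutions on divisor classes is
not needed. Non-Gorenstein fibrations of degree 2 and singular Gorenstein
fibrations of degree 3 are not settled here.

The counterexample takes longer, since its rigidity has to be proved. We
follow the method of \cite{Pukh} and \cite{Corti2}. The auxiliary models, and
the choice of one adapted to a given linear system, are the cubic analogue of
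a construction of Abban and Krylov (\cite{AK}, \S4). In place of Pukhlikov's
``staircase'' over a line we contract the line.

\section{Preliminary.}

We work over ${\mathbb C}$. A {\it del Pezzo fibration} is a three-dimensional
Mori fiber space $V/\PP^1$ whose general fiber has degree $d\le3$. As in
\cite{Grin}, it is {\it rigid} if every birational map to a Mori fiber space
$V'/S'$ is fiberwise, i.e., induces a birational map $\PP^1\dasharrow S'$.

We write $H=-K_V$, $F$ for a fiber or its class, $\deg R=H\cdot R$ for a curve
$R$, and $a(v)$ for the discrepancy of a divisorial valuation $v$. Let
${\mc D}\equiv nH+mF$ be a linear system without fixed components. If $n=0$
then $m\ge0$, so we assume $n>0$ and call
$$
M=\tfrac1n{\mc D}\equiv H+\mu F
$$
a {\it mobile system}. In restrictions and intersections we use general members.

\begin{definition}
A mobile system $M$ is untwisted if $\mult_CM\le1$ for every horizontal curve
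$C$; equivalently, if $(F,M|_F)$ is canonical for a general fiber $F$.
\end{definition}

We use the following classical facts (\cite{Isk}, theorem 2.6; \cite{Pukh},
\S3). A horizontal curve $C$ with $\mult_CM>1$ is a section or a bisection. It
determines a Geiser or Bertini involution. This is a birational self-map of $V$
over $\PP^1$, biregular on the generic fiber blown up at $C$, and it does not
preserve the exceptional divisor. A composition of such involutions makes any
mobile system untwisted.

The next criterion is a form of the Noether--Fano--Iskovskikh inequality
(compare \cite{Corti1}, \cite{Pukh}, \cite{SC}). Let $W\to V$ resolve the
singularities of $V$ and the base locus of $M$, and let $M_W$ be the strict
transform. Whether $K_W+M_W$ is pseudoeffective does not depend on $W$.

\begin{proposition}
\label{crit}
$V/\PP^1$ is rigid iff $K_W+M_W$ is pseudoeffective for every untwisted $M$.
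\end{proposition}
\begin{proof}
Suppose $M$ is untwisted and $K_W+M_W$ is not pseudoeffective. Run the minimal
model program for this pair. The boundary is mobile, so the varieties remain
terminal (\cite{Corti1}, proposition 2.6). We reach a Mori fiber space $V'/S'$
with $-(K_{V'}+M')$ ample over $S'$. But $K_W+M_W$ is effective on a general
fiber of $W/\PP^1$. So $V\dasharrow V'$ is not fiberwise.

Conversely, let $V\dasharrow V'$ not be fiberwise. Let ${\mc D}$ be the
transform of a very ample system on $S'$ or, if $S'$ is a point, of a very ample
system $|-n'K_{V'}|$. Then $n>0$. After composing with involutions we may
assume that $M$ is untwisted, and we let $W$ dominate $V'$. If $\dim S'>0$,
then $K_{V'}+M'$ is negative on the fibers of $V'/S'$, and we are done.

If $S'$ is a point, then $K_W+\frac1{n'}{\mc D}_W\equiv\sum a_iE_i$, where the
$E_i$ are all the divisors exceptional over $V'$ and $a_i>0$. Also
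$F\equiv c{\mc D}_W-\sum c_iE_i$ with $c>0$. So $\sum a_iE_i$ is big on a
general fiber, whereas $K_W+M_W$ is not. Hence $n>n'$, and $-(K_{V'}+M')$ is
ample.
\end{proof}

The rest of this section is needed only for the counterexample. We use
inversion of adjunction (\cite{KM}, \S5.4) and Nadel vanishing freely. Note
that if $S$ is a Cartier divisor and $(V,S+M)$ is log canonical near $P\in S$,
then $v(M)\le a(v)$ for all $v$ centered at $P$.

\begin{proposition}[\cite{RS}, theorem 1]
\label{RS}
Let $X$ be a normal projective variety of dimension at least 4, and $Y$ a
general member of an ample base point free linear system. Then
$\Cl(X)\to\Cl(Y)$ is an isomorphism.
\end{proposition}

\begin{proposition}[\cite{CPW}, corollary 1.13]
\label{CPW}
Let $F$ be a smooth cubic surface whose tangent section at $P$ is log
canonical at $P$. Then $(F,D)$ is log canonical at $P$ for every effective
$\QA$-divisor $D\equiv-K_F$.
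\end{proposition}

\begin{proposition}[\cite{Corti2}, theorem 3.12]
Let $P$ be a smooth threefold germ, and let $F_i\ni P$ be one smooth surface or
two transversal ones. Let $M$ be a positive multiple of a linear system without
fixed components. Write $Z=M^2=Z^h+\sum Z_i$, where $Z_i\subset F_i$ and no
component of $Z^h$ lies in $\bigcup F_i$. Suppose that
$v(M)>a(v)+\sum\lambda_iv(F_i)$ for some $v$ centered at $P$ and $\lambda_i>0$.
Then, for some $0<\theta_i\le1$,
$$
\mult_PZ^h+\sum\theta_i\mult_PZ_i>4+4\sum\theta_i\lambda_i.
$$
\end{proposition}

We will have $v(M)\ge a(v)+\sum\lambda_iv(F_i)$ and $\mult_PZ^h\le4$. Lowering
the $\lambda_i$ slightly and passing to the limit, we get
\begin{gather}
\label{one}
\mult_PZ\ge4+4\lambda_1\quad\mbox{for one surface,}\\
\label{two}
\sum\max(0,\ \mult_PZ_i-4\lambda_i)\ge4-\mult_PZ^h\quad\mbox{in general.}
\end{gather}
Suppose instead that the center of $v$ is a curve $B\subset F_1$. Let $\nu_j$
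be those multiplicities of $M$ along the successive centers of $v$ that exceed
1. Then $\sum(\nu_j-1)\ge\lambda_1$ and $\mult_BZ\ge\sum\nu_j^2$. Hence
\begin{equation}
\label{curve}
\mult_BZ\ge4\lambda_1,\quad\mbox{and}\quad
\mult_BZ\ge\frac{\nu^2}{\nu-1}\lambda_1\ \mbox{ if }\mult_BM\le\nu\le2.
\end{equation}

\section{The main results.}

\begin{theorem}
\label{positive}
Let $V/\PP^1$ be a rigid del Pezzo fibration of degree $d$. Then $\mu\ge0$ for
every untwisted system. Moreover, $\mu\ge0$ for every mobile system if $d=1$,
or $d=2$ and $V$ is Gorenstein, or $d=3$ and $V$ is smooth.
\end{theorem}

\begin{theorem}
\label{counter}
There is a rigid del Pezzo fibration $V/\PP^1$ of degree 3 with
$\Cl(V)=\ZA[-K_V]\oplus\ZA[F]$, smooth except for seven points of type
$\frac12(1,1,1)$, such that $|-2K_V-F|$ is nonempty and has no fixed components.
\end{theorem}

Recall that a Gorenstein del Pezzo fibration has integral fibers. It is a finite
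double cover of a $\PP^2$-bundle if $d=2$, and a divisor in a $\PP^3$-bundle if
$d=3$ (see \cite{HW}, \cite{Reid}). We need one lemma for theorem \ref{positive}.

\begin{lemma}
\label{fiber}
If $V$ is smooth and $d=3$, then the involution $\tau$ determined by a section
or bisection $C$ contracts no fiber $F$.
\end{lemma}
\begin{proof}
Take a line through $C$ in the generic $\PP^3$. Near $F=\{t=0\}$ write it as
$y=z=0$, and let $L$ be its limit at $t=0$. If $C$ is a section, choose the
line so that $L\not\subset F$. The general surface $S=\{z=\alpha y\}\subset V$
is $\tau$-invariant. It is a genus one fibration with relatively trivial
canonical class. If it has Du Val singularities, then $\tau$ acts biregularly on
its minimal resolution. It suffices to show that this action preserves the part
of $S\cap F$ that moves with $\alpha$. If $L\not\subset F$, then $S$ is smooth
and this is clear.

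Let $L\subset F$. The line meets $V$ in the bisection $C$ and a section, which
is fixed by $\tau$ and meets $L$. The equation of $V$ is $yq'+zq''+t^ec=0$ with
$c|_L\ne0$, and $S\cap F$ is $L$ plus a moving conic. If $e=1$, then $S$ is
smooth, so $\tau$ preserves $L$ and hence the conic. If $e>1$, then $q'$ and
$q''$ have no common zero on $L$. So the conic meets $L$ transversally at two
moving points, which are $A_{e-1}$ points of $S$. The resolved fiber is a cycle,
and $\tau$ preserves $L$. The conic consists of the components farthest from
$L$, so it is preserved too.
\end{proof}

\begin{proof}[Proof of theorem \ref{positive}]
If $M$ is untwisted, then $K_V+M\equiv\mu F$ is pseudoeffective by
proposition \ref{crit}. In the three listed cases we may take ${\mc D}$
complete, and we show that $M$ is then untwisted. Let $\nu$ be the multiplicity
of $M|_F$ at a point $P$ of a general fiber.

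If $d=1$, then $\nu^2\le1$.

If $d=2$, the covering involution preserves ${\mc D}$. Intersect $M$ with an
anticanonical curve through $P$ and its conjugate, or with one singular at $P$
if $P$ is fixed. This gives $2\nu\le2$.

Let $d=3$, and suppose that $\mult_CM>1$ for a horizontal curve $C$. Let $G$ be
the exceptional divisor over $C$ and $\tau$ the involution. Regard the sections
$\sigma$ of $-nK_V+mF$ as rational sections of $\omega^{-n}$, on which $\tau$
acts. All of them have $\ord_G\sigma=\mult_C\sigma-n>0$. By lemma \ref{fiber},
$\tau$ preserves each fiber, and it sends any other prime divisor of $V$ to a
horizontal divisor of $V$ or to $G$. So $\tau^*\sigma$ is again a section of
$-nK_V+mF$. Therefore $\ord_{\tau(G)}\sigma=\ord_G\tau^*\sigma>0$ for all
$\sigma$, and $\tau(G)$ is a fixed component of ${\mc D}$, a contradiction.
\end{proof}

\section{The example.}

Let $f$, $q_i$, $c_i$ be general binary forms in $t_0,t_1$ of degrees $7$, $i$,
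$i$. Put
\begin{align*}
q&=z^2+q_1yz+q_2y^2+q_4xz+q_5xy+q_8x^2,\\
c&=y^3+x(c_1z^2+c_2yz+c_3y^2+c_5xz+c_6xy+c_9x^2).
\end{align*}
For a set $J$ of $k$ roots of $f$, write $f=f'f''$, where $J$ is the set of
roots of $f''$. Take the toric $\PP(1,1,1,1,2)$-bundle over $\PP^1$ whose fiber
coordinates have the classes
$$
\begin{array}{c|c|c|c|c}
x&y&z&u&s\\ \hline
H-F&H+2F&H+3F&H+kF&2H+(6-k)F
\end{array}
$$
and define $V_J$ in it by
\begin{equation}
\label{eq}
f''s=f'xu+q,\qquad su+c=0.
\end{equation}
The equations have classes $2H+6F$ and $3H+6F$, so $-K_{V_J}=H$. There are two
disjoint sections
$$
C=\{x=y=z=s=0\},\qquad C'=\{x=y=u=0\}.
$$
For $J=\emptyset$ we write $w$ for $u$ and eliminate $s$. This gives the cubic
fibration
$$
U:\quad fxw^2+qw+c=0.
$$
The substitution $u=f''w$ identifies $V_J$ with $U$ over $\PP^1\setminus J$. In
every fiber of $U$ the plane $x=0$ cuts out an irreducible cubic, singular at
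$C$ and with a flex at $C'$.

\begin{lemma}
\label{general}
(i) $U$ is smooth except for seven ordinary double points, the points of $C$
where $f=0$.

\noindent(ii) Each fiber of $U$ is smooth or has a single node.

\noindent(iii) If a line in a fiber meets $C'$, then the fiber is smooth and
its tangent section at the point of $C'$ has a node there.

\noindent(iv) $\Cl(U)=\ZA H\oplus\ZA F$.
\end{lemma}
\begin{proof}
Up to rescaling, $U$ is a general member of the linear system spanned by the
monomials of its equation. The base locus is $C\cup C'$. The term $z^2w$ makes
$U$ smooth along $C'$, and the terms $fxw^2+qw$ give (i).

This system embeds the open set $x\ne0$ of the scroll, whose class group is
$\ZA F$. Apply proposition \ref{RS} to the normalized closure of the image. We
find that $F$ generates $\Cl(U\setminus\{x=0\})$. Since $\{x=0\}$ is a prime
divisor of $U$, we get (iv).

Over a given point of $\PP^1$, the twelve coefficients of the fiber are
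arbitrary. So it is enough to show that (ii) and (iii) fail in codimension at
least 2 in the space ${\mathbb A}^{12}$ of coefficients.

For a general point of $\{f=0\}$, the conic $q=0$ is smooth and transversal to
$c=0$, so the surface has a single node. Next, consider the map from
$GL_4\times\{f\ne0\}$ to the 20-dimensional space of cubic forms. On a given
surface the point $C$ depends on 2 parameters and determines the flex $C'$ up to
finitely many choices. These points determine the coordinates up to 8
parameters, of which 2 are fixed by the coefficients of $z^2w$ and $y^3$. So all
fibers of the map have dimension at most $8=28-20$. Cubics violating (ii) have
codimension 2, and their preimage has codimension at least 2.

A line through $C'$ does not lie in $x=0$. After adding multiples of $x$ to $y$
and $w$, it becomes $y=w=0$, and then $c_1=c_5=c_9=0$. So the surfaces
containing such a line form an irreducible proper subset. Its general member is
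smooth: use Bertini's theorem, and note that along the line $q$ and
$x(c_2z+c_6x)$ have no common zero. Its tangent section at $C'$ has tangent cone
$c_2xy=0$. This proves (iii).
\end{proof}

The fibers $F$ of $V_J$ are of three types. A {\it line} is a curve of degree 1
in a fiber.

\smallskip
\noindent{\bf Type 1} ($f\ne0$). $F$ is a cubic with at most one node, and $V_J$
is smooth along $F$. No line meets $C$.

\smallskip
\noindent{\bf Type 2} ($f'=0$). $F$ is a cubic with one node $O\in C$, which is
an ordinary double point of $V_J$. Blowing up $O$ extracts, with discrepancy 1,
the smooth quadric $Q=\{xu+q=0\}\subset\PP^3$ (with $u$ suitably scaled). The six
lines through $O$ meet $Q$ at the points $p_i$ given by $u=q=c=0$. The section
$C$ meets $Q$ at $(0:0:0:1)$. The two rulings through this point lie in $x=0$,
so they contain no $p_i$.

\smallskip
\noindent{\bf Type 3} ($f''=0$). By (\ref{eq}), the only singular point of $V_J$
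or of $F$ on this fiber is $x=y=z=u=0$. It lies on $C'$ and has type
$\frac12(1,1,1)$ on $V_J$. Blowing it up extracts a plane $\Pi$ with discrepancy
$\frac12$, and the fiber becomes $\Pi+\tilde F$. Here $\tilde F$ is $Q$ blown up
at the $p_i$, and $\Pi\cap\tilde F$ is the strict transform $\Theta$ of the
conic $u=0$, a $(-4)$-curve. The pull-back of $H$ to $\tilde F$ is
${\mc O}_Q(1)+\frac12\Theta$. The exceptional curves $e_i$ have degree $\frac12$.
The twelve rulings through the $p_i$ are the lines; they miss $C$ and the
singular point. Any other ruling has degree $\frac32$ and square $\frac14$ on
$F$, and passes through the singular point, as do the $e_i$.

\smallskip
As valuations, $Q$ is the fiber of type 3 and $\Pi$ is the fiber of type 2 over
the same root of $f$. All fibers are integral, so
$\Cl(V_J)=\ZA H\oplus\ZA F$ and each $V_J$ is a del Pezzo fibration.

For $k=7$, the sections $s$, $t_0x^2$, $t_1x^2$ span a subsystem of $|2H-F|$
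without fixed components. All the $V_J$ are birational over $\PP^1$, so to prove
theorem \ref{counter} it remains to show that they are rigid.

We will need three intersection numbers. The coordinate $u$ has no zeros on $C$,
and $s$ has none on $C'$. Also $\{x=0\}\cdot\{y=0\}=2C+C'$. Hence
\begin{equation}
\label{numbers}
\deg C=-k,\qquad\deg C'=\tfrac k2-3,\qquad H^3=-6-\tfrac32k.
\end{equation}

\section{Rigidity of the example.}

Let $M$ be an untwisted system. Choose $J$ so that $\mu$ is minimal, and put
$V=V_J$. Adding a root to $J$ changes $\mu$ by $1-\ord_QM$, and removing one
changes it by $\frac12-\ord_\Pi M$. Thus at the singular points of $V$
\begin{equation}
\label{min}
\ord_QM\le1,\qquad\ord_\Pi M\le\tfrac12.
\end{equation}
For $t\in\PP^1$ let $\lambda_t\ge0$ be the maximum of $(v(M)-a(v))/v(F_t)$ over
the components $v$ of the fiber of $W$. Since $M$ is untwisted,
$K_W+M_W-(\mu-\sum\lambda_t)F$ is numerically equivalent to an effective
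divisor. By proposition \ref{crit} it suffices to prove $\sum\lambda_t\le\mu$.

Write
$$
Z=M^2=\gamma C+\gamma'C'+Z^\circ+\sum Z_t,
$$
where $Z_t\subset F_t$ and $Z^\circ$ is the remaining horizontal part. Put
$\gamma^\circ=F\cdot Z^\circ$, so that $\gamma+\gamma'+\gamma^\circ=3$. Define
$$
b_t=\deg Z_t+\mult_OZ^\circ-6\lambda_t,
$$
where the middle term occurs only for fibers of type 2.

The subsystem of $|H+2F|$ generated by $x$ and $y$ has base locus $C\cup C'$.
So $\deg Z^\circ\ge\sum\mult_OZ^\circ-2\gamma^\circ$. Since $\deg Z=H^3+6\mu$,
(\ref{numbers}) gives
\begin{equation}
\label{global}
\sum_{\lambda_t>0}b_t\le6\Bigl(\mu-\sum\lambda_t\Bigr)
+\frac{k-4}2\gamma+(1-k)\gamma'.
\end{equation}

We now bound the $b_t$ from below. Fix a fiber $F=F_t$ with
$\lambda=\lambda_t>0$, and a valuation $v$ with $v(M)=a(v)+\lambda v(F)$. Write
$b=b_t$, and use $t$ also as a local equation of $F$.

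\begin{proposition}
\label{local}
We have $b\ge0$. If $k=0$, then $b\ge\gamma'$. If $k\ge5$, then
$b\ge\frac\gamma2\lambda$ when the center of $v$ is a point of $C$, and
$b\ge\frac\gamma2\min(k-4,\lceil\lambda\rceil)$ otherwise.
\end{proposition}

The proof needs three lemmas.

\begin{lemma}
\label{coeff}
A curve with coefficient greater than 1 in an effective $\QA$-divisor
$D\equiv H|_F$ is a line or, in type 3, a ruling or some $e_i$.
\end{lemma}
\begin{proof}
Such a curve $R$ has degree less than 3. If it is not in the list, it is a conic
on the cubic or on $Q$. Then $H-R$ is represented by an effective divisor with
negative definite support: a line, or at most two of the $e_i$. This divisor is
the only effective one in its class, so $D-R$ does not contain $R$, a
contradiction.
\end{proof}

\begin{lemma}
\label{centers}
The center of $v$ is a line, or a smooth point of $V$ lying on no $e_i$. If it is
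a line, then $\lambda\le1$, and the line passes through $O$ in a fiber of type 2
or lies in a fiber of type 3.
\end{lemma}
\begin{proof}
In type 2, blow up $O$. By (\ref{min}), the strict transform $\tilde M$ has
bidegree at most $(1,1)$ on $Q$, so $(Q,\tilde M|_Q)$ is log canonical. Hence
$Q+\tilde M$ is a log canonical boundary near $Q$. So $O$ is not the center, and
$(V,M)$ is log canonical near $O$.

In type 3, blow up the singular point and put $\eps=\frac12-\ord_\Pi M\ge0$.
Then $\tilde M|_\Pi$ has degree $1-2\eps\le1$, which bounds the multiplicity of
$\tilde M$ at the points of $\Pi$. So the center does not contain the singular
point. The curve $e=e_i$ now has normal bundle ${\mc O}(-1)^2$, with
$\tilde M\cdot e=\eps$ and $\nu=\mult_e\tilde M\le1-2\eps$. The coefficients of
the leading form of $\tilde M$ along $e$ therefore have degree $\eps+\nu\le1$.
So for a general smooth surface germ $S\supset e$ at a point
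$P\in e\setminus\Pi$, we have $M|_S=\nu e+M'$ with $(M'\cdot e)_P\le1$. Applying
inversion of adjunction twice, we see that $(V,S+M)$ is log canonical near $P$.
In particular $P$ is not the center.

If the center is a curve $L$, then $\mult_LM>1$, so $L$ is a line by
lemma \ref{coeff}. If $F$ is a cubic and $V$ is smooth along $L$, a general
residual conic gives $2\ge2\mult_LM$, which is impossible. Thus $L$ contains $O$
or meets some $e_i$. In both cases $(V,M)$ is log canonical at the generic point
of $L$, and so $\lambda\le1$.
\end{proof}

For a line $L$ and a curve $R\ne L$, let $\ell_L(R)$ be the total order of
vanishing of the ideal of $L$ on the normalization of $R$. Put $\ell_L(L)=0$ and
extend linearly to cycles. For horizontal $R$ we have $\ell_L(R)\le F\cdot R$.

\begin{lemma}
\label{line}
If a line $L$ contains the center of $v$ and $V$ is smooth along $L$, then
$\ell_L(Z)\ge3+4\lambda$.
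\end{lemma}
\begin{proof}
The conormal bundle of $L$ has degree 1, and its section $dt$ has at most one
zero, which is simple. So the normal bundle is ${\mc O}\oplus{\mc O}(-1)$. In an
analytic neighborhood of $L$, the deformations of $L$ sweep out a smooth ruled
surface $S$ with $S\cdot L=-1$. By \cite{FN}, this neighborhood is the blow-up of
a smooth curve $\Sigma$ in a smooth threefold, with exceptional divisor $S$. Let
$P$ be the image of $L$. The image of $F$ is smooth at $P$, since $dt\ne0$, and
it does not contain $\Sigma$.

As $M\cdot L=1$, the image of $M$ has multiplicity 1 along $\Sigma$. So the
contraction does not change $v(M)-a(v)$. The new intersection cycle is $\Sigma$
plus the image of $Z$. Its multiplicity at $P$ is $1+\ell_L(Z)$, and its
horizontal part has multiplicity at most $1+3$. Apply (\ref{one}).
\end{proof}

\begin{proof}[Proof of proposition \ref{local}]
Lemma \ref{centers} leaves cases 1--4 below. Steps 5 and 6 complete case 1 for
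points of $C$ and $C'$.

\smallskip
\noindent{\bf 1. The center is a smooth point $P$ of $F$, and $V$ is smooth along
all lines through $P$.} Let these lines be $L_1,\dots,L_r$, and put
$$
\phi(R)=\tfrac{3-r}2\mult_PR+\tfrac12\sum\ell_{L_i}(R).
$$
By (\ref{one}) and lemma \ref{line}, $\phi(Z)\ge6\lambda+\frac92$.

We claim that $\phi(R)\le\deg R$ for $R\subset F$. Let $T\sim H|_F$ be cut out by
the tangent plane at $P$ to the cubic or to $Q$. If $R\not\subset T$, then
$$
\deg R=R\cdot T\ge\sum\ell_{L_i}(R)+(2-r)\mult_PR,
$$
and we average this with $\deg R\ge\mult_PR$. For the components of $T$ we have
equality:
$$
\begin{array}{l|c|c|c}
R&\mult_PR&\sum\ell_{L_i}(R)&\deg R\\ \hline
\mbox{line through }P&1&r-1&1\\
\mbox{singular cubic }(r=0)&2&0&3\\
\mbox{conic }(r=1)&1&2&2\\
\mbox{third line }(r=2)&0&2&1\\
\mbox{ruling, not a line}&1&r&3/2\\
e_i&0&1&1/2
\end{array}
$$

For horizontal $R$ we have $\phi(R)\le\frac32F\cdot R$. Moreover, $\phi(C)=0$ if
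$P\notin C$, and $\phi(C')\le\frac12$ if $P\notin C'$. Hence $b\ge\frac32\gamma$
if $P\notin C$, and $b\ge\gamma'$ if $P\notin C'$.

\smallskip
\noindent{\bf 2. The center is the node $P$ of a fiber of type 1.} We first
record a formula valid for any smooth point center $P\in V$. Blow it up, with
exceptional plane $E$, and put $\nu_1=\mult_PM$ and
$\lambda_1=\lambda\mult_PF+2-\nu_1$. On the blow-up,
$$
v(\tilde M)=a(v)+\lambda v(\tilde F)+\lambda_1v(E),\qquad
\tilde M^2=\tilde Z+Z_E,
$$
where $Z_E$ is a plane curve of degree $d_E=\mult_PZ-\nu_1^2$. Since
$\nu_1^2\ge4\nu_1-4$,
\begin{equation}
\label{blow}
d_E-4\lambda_1\le\mult_PZ-4-4\lambda\mult_PF.
\end{equation}

In the present case $C$ and $C'$ miss $P$ and all lines of $F$. If
$d_E\ge4\lambda_1$, then $\mult_PZ\ge4+8\lambda$, so
$b\ge2\lambda+\gamma+\gamma'$. This suffices, because
$2\lambda+\gamma\ge\frac\gamma2(\lambda+1)$.

Otherwise $\lambda_1>0$. By (\ref{two}) and (\ref{curve}), the new center is a
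point $P_1\in\tilde F$, and $\mult_{P_1}\tilde Z\ge4+4\lambda$. A general plane
through $P$ and $P_1$ shows that $2\mult_{P_1}\tilde R\le\deg R$ for
$R\subset F$, unless $R$ is a line $L$ through $P_1$. If there is no such line,
then again $b\ge2\lambda+\gamma+\gamma'$. If there is one, then
$\mult_{P_1}\tilde R+\frac12\ell_L(R)\le\deg R$ for all $R\subset F$. With
lemma \ref{line}, this gives
$b\ge\frac{11}2-\frac32\gamma^\circ\ge\frac32(\gamma+\gamma')$.

\smallskip
\noindent{\bf 3. The center lies in a line $L\ni O$ of a fiber of type 2.} Here
$k\le6$. On the blow-up of $O$, let the part of $\tilde M^2$ in $Q$ have bidegree
$(d_1,d_2)$, and put $\nu=\ord_QM$. Then $\mult_OZ=2\nu^2+d_1+d_2$. On the two
analytic small resolutions of $O$, the exceptional curve enters the intersection
cycle with multiplicities $\nu^2+d_1$ and $\nu^2+d_2$. Take the resolution with
the smaller one. There $\tilde L$ is a $(-1)$-curve in a smooth fiber, and the
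proof of lemma \ref{line} gives
$$
\ell(Z)\ge3+4\lambda,\quad\mbox{where}\quad
\ell(R)=\ell_{\tilde L}(\tilde R)+\tfrac12\mult_OR.
$$
We have $\ell(L)=\frac12$, and $\ell(R)=R\cdot L$ for the other curves of $F$.
Also $\ell(C')=0$. Finally $\ell(C)=\frac12$, because no ruling of $Q$ joins
$C\cap Q$ to a point $p_i$.

Suppose the center is $L$. The class $H-L$ is nef on $F$, so
$\ell(R)+\frac12\mult_LR\le\deg R$ for $R\subset F$. By (\ref{curve}),
$b\ge3-\frac12\gamma-\gamma^\circ=\frac12\gamma+\gamma'$. This suffices, since
$\lambda\le1$.

Suppose the center is a point $P\in L$. The tangent section at $P$ is $L+R_0$,
where $R_0$ is a conic through $P$ and $O$. If $R_0$ is smooth, put
$\phi=\ell+\frac12\mult_P$. Otherwise $R_0=L'+L''$ with $P\in L'$ and $O\in L''$,
and we put $\phi=\ell+\frac12\ell_{L'}$. In both cases
$\phi(Z)\ge6\lambda+\frac92$. As in case 1, $\phi(R)\le\deg R$ on $F$; for the
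components of $R_0$ use $L\cdot R_0=\frac32$, $L\cdot L'=1$ and
$L\cdot L''=\frac12$. So
$b\ge\frac92-\frac12\gamma-\frac32\gamma^\circ\ge\gamma+\gamma'$. This suffices,
since $k-4\le2$.

\smallskip
\noindent{\bf 4. The center is a line $L$ in a fiber of type 3.} For
$R\subset F$ we have $\mult_LR+\frac12\ell_L(R)\le\deg R$, and $C$ and $C'$ miss
$L$. By (\ref{curve}) and lemma \ref{line},
$b\ge\frac12(3-\gamma^\circ)\ge\frac12\gamma$. This suffices, since $\lambda\le1$
and $k>0$.

\smallskip
\noindent{\bf 5. Case 1 with $P\in C$.} Here $r=0$. We claim that
$(F,\frac45D)$ is log canonical at $P$ for every effective $D\equiv H|_F$. This
holds for $T$, which has a node or a cusp at $P$. Subtracting a multiple of $T$
and rescaling, as in \cite{CPW}, we may assume that $D$ does not contain some
component of $T$. Intersecting with that component gives $\mult_PD\le\frac32$.

Suppose a curve $R\ni P$ has coefficient $\beta>1$ in $D$. By lemma \ref{coeff}
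it is a ruling in a fiber of type 3. The six lines meeting it have coefficients
at least $\beta-1$. So $\frac32\beta+6(\beta-1)\le3$, i.e., $\beta\le\frac65$.
Also $(D-\beta R)\cdot R=\frac32-\frac\beta4<\frac54$. The claim follows by
inversion of adjunction.

Suppose there is no such curve and the claim fails. Then $v'(D)>\frac54A$ for a
valuation $v'$ centered at $P$ with log discrepancy $A$. The sum of $\frac23D$
and a general smooth curve through $P$ is log canonical at $P$, so
$\frac23v'(D)+v'({\mathfrak m}_P)\le A$. Hence
$v'({\mathfrak m}_P)<\frac16A<v'(D)-A$. For small $\eps>0$, the multiplier ideal
${\mc J}$ of $(1-\eps)D$ thus has an isolated zero of length at least 2 at $P$.
This contradicts Nadel vanishing, $H^1(F,{\mc J})=0$, and proves the claim.

So $(V,F+\frac45M)$ is log canonical at $P$, and $\frac45v(M)\le a(v)$. Hence
$v(M)\ge5\lambda v(F)$ and $\frac87v(M)\ge a(v)+\frac{12}7\lambda v(F)$. As
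$3\cdot(\frac87)^2<4$, we may apply (\ref{one}) to $\frac87M$, and we get
$\mult_PZ_t\ge\frac{21}4\lambda$. By case 1, $\deg Z_t\ge\frac32\mult_PZ_t$.
Therefore $b\ge\frac{15}8\lambda\ge\frac\gamma2\lambda$.

\smallskip
\noindent{\bf 6. Case 1 with $P\in C'$.} We must show that $b\ge\gamma'$. The
fiber is a cubic, and $D=M|_F$ is not log canonical at $P$. So $r=0$, by
lemma \ref{general}(iii) and proposition \ref{CPW}. Writing $D=\beta T+D'$ with
$T\not\subset D'$, we get $\mult_PD\le2\beta+\frac32(1-\beta)\le2$.

Blow up $P$ as in case 2; then $\nu_1\le2$ and $\lambda_1>0$. Put
$\delta=\mult_PZ_t-4\lambda$. We have $\delta\ge1$ by (\ref{one}),
$b\ge\frac32\delta$ by case 1, and $d_E-4\lambda_1\le\delta-1$ by (\ref{blow}).
If the new center is a point outside $\tilde F$, then (\ref{two}) gives
$\delta\ge2$. If it is a point of $\tilde F$, then it is not on $\tilde C'$, and
(\ref{two}) gives $2\delta-1\ge1+\gamma'$. In both cases $b\ge\gamma'$.

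Let the new center be a curve $B$, and let $\nu_2>1$ be the multiplicity of
$\tilde M$ along it. Since $\nu_1\le2$, the curve $B$ is a line in the plane $E$.
Since $\nu_1+\nu_2>2\ge\mult_PD$, it does not lie in $\tilde F$. Choose local
coordinates $t,\xi,\eta$ such that $B$ is given by $\eta=0$. Blowing up $B$ and
then contracting $E$ gives the weighted blow-up of $P$ with weights $(1,1,2)$.
Its exceptional divisor $E'=\PP(1,1,2)$ has discrepancy 3, and
$\omega=\ord_{E'}M=\nu_1+\nu_2$. Intersecting $M$ with a general plane section
of $F$ tangent to $\eta=0$ at $P$, we get $\omega\le3$.

Put $\lambda_2=\lambda+3-\omega>0$. The strict transform $M'$ on the weighted
blow-up satisfies $v(M')\ge a(v)+\lambda_2v(E')$. After $B$ is blown up, the
center is a curve $B'$ dominating $B$, of multiplicity $\nu_3>1$. It does not
lie in $E$, for otherwise $\nu_2+\nu_3\le\nu_1\le2$. So $B'$ is a curve of degree
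at least 2 on the quadric cone $E'$. As $M'|_{E'}$ has degree $\omega$, we get
$\nu_3\le\omega/2$. Now $M'^2\cdot2E'=\omega^2$, and by (\ref{curve}) the strict
transform $Z'$ of $Z$ satisfies
$$
Z'\cdot2E'\ge\omega^2+2\lambda_2\frac{(\omega/2)^2}{\omega/2-1}
=\frac{\omega^2}{\omega-2}(1+\lambda)\ge9(1+\lambda).
$$
The left side is the order of the ideal $(\eta)+{\mathfrak m}_P^2$ on $Z$. This
ideal contains $t^2$, and on $F$ it contains the equations of the plane sections
just used. So the left side is at most $6+\deg Z_t$, and $b\ge3\ge\gamma'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
Suppose that $\sum\lambda_t>\mu$. Then (\ref{global}) gives
\begin{equation}
\label{final}
\sum_{\lambda_t>0}b_t<\frac{k-4}2\gamma+(1-k)\gamma'.
\end{equation}
For $1\le k\le4$ this contradicts $b_t\ge0$.

Let $k=0$. For a linear form $l(t_0,t_1)$, consider the section of $U$ given by
$$
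x=0,\qquad z=ly,\qquad y=-q(0,1,l)w.
$$
It has degree 0, since $w$ has no zeros on it. These sections sweep out a
divisor, so $\mu\ge0$. Hence some $\lambda_t$ is positive, and $b_t\ge\gamma'$
contradicts (\ref{final}).

Let $k\ge5$. Let $S\in|H+3F|$ be a general member of the subsystem generated by
$x,y,z$. It contains $C$, and it is smooth along $C$ except for nodes at the
points $O$. Since $K_S=3F|_S$, we have $C^2\ge-5$ on $S$. Write
$M|_S=\nu C+M'$, where $\nu=\mult_CM\le1$. Then
$$
0\le M'\cdot C=\mu-k-\nu C^2\le\mu-k+5.
$$
So $\sum\lambda_t>k-5$, whence $\sum\lceil\lambda_t\rceil\ge k-4$. If one of the
centers is a point of $C$, then $M'\cdot C>1$ by inversion of adjunction, and so
$\sum\lambda_t>k-4$. In either case proposition \ref{local} gives
$\sum_{\lambda_t>0}b_t\ge\frac{k-4}2\gamma$, contradicting (\ref{final}).

Thus $\sum\lambda_t\le\mu$ for every untwisted $M$, and all the $V_J$ are rigid.
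The one with $k=7$ has the required properties.
\end{proof}

\section{Remarks.}

\noindent{\bf 1. The step that fails.} The argument of \cite{Grin} treats a
Geiser involution as an isomorphism in codimension 1 once its section is blown
up. Lemma \ref{fiber} justifies this for smooth $V$. In our example the
involution of $C$ is $w\mapsto-w-q/(fx)$. It exchanges the valuations $Q$ and
$\Pi$, and so contracts seven fibers. The system spanned by $s$, $t_0x^2$,
$t_1x^2$ has multiplicity $3>2$ along $C$. It is not untwisted, in agreement
with theorem \ref{positive}.

\medskip
\noindent{\bf 2. Dependence on the model.} The sections of degree 0 used above
show that every mobile system on $U$ has $\mu\ge0$. So two rigid fibrations with
the same generic fiber can differ as to Grinenko's condition. The model $U$ is
Gorenstein with at most nodal fibers, and its rigidity agrees with the
conjectures of \cite{BCZ} and \cite{AFK}.

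\begin{thebibliography}{99}

\bibitem{AFK} H.~Abban, M.~Fedorchuk, I.~Krylov, {\it Stability of fibrations
over one-dimensional bases}, arXiv:1912.08779.

\bibitem{AK} H.~Abban, I.~Krylov, {\it Birational rigidity of orbifold degree 2
del Pezzo fibrations}, arXiv:1710.05328.

\bibitem{Ahm} H.~Ahmadinezhad (Abban), {\it Singular del Pezzo fibrations and
birational rigidity}, arXiv:1401.1642.

\bibitem{BCZ} G.~Brown, A.~Corti, F.~Zucconi, {\it Birational geometry of 3-fold
Mori fibre spaces}, arXiv:math/0307301.

\bibitem{CPW} I.~Cheltsov, J.~Park, J.~Won, {\it Affine cones over smooth cubic
surfaces}, J. Eur. Math. Soc. {\bf 18} (2016); arXiv:1303.2648.

\bibitem{Corti1} A.~Corti, {\it Factoring birational maps of threefolds after
Sarkisov}, J. Algebraic Geom. {\bf 4} (1995).

\bibitem{Corti2} A.~Corti, {\it Singularities of linear systems and 3-fold
birational geometry}, in: Explicit birational geometry of 3-folds, London Math.
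Soc. Lecture Note Ser. {\bf 281}, 2000.

\bibitem{FN} A.~Fujiki, S.~Nakano, {\it Supplement to ``On the inverse of
monoidal transformation''}, Publ. RIMS {\bf 7} (1971/72).

\bibitem{Grin} M.~Grinenko, {\it On a rigidity criterion for del Pezzo
fibrations over $\PP^1$}, arXiv:math/9911210.

\bibitem{HW} F.~Hidaka, K.~Watanabe, {\it Normal Gorenstein surfaces with ample
anti-canonical divisor}, Tokyo J. Math. {\bf 4} (1981).

\bibitem{Isk} V.~A.~Iskovskikh, {\it Factorization of birational maps of
rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys
{\bf 51} (1996).

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{Okada} T.~Okada, {\it On birational rigidity of singular del Pezzo
fibrations of degree 1}, arXiv:1806.04554.

\bibitem{Pukh} A.~V.~Pukhlikov, {\it Birational automorphisms of
three-dimensional algebraic varieties with a pencil of del Pezzo surfaces},
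Izv. Math. {\bf 62} (1998).

\bibitem{RS} G.~V.~Ravindra, V.~Srinivas, {\it The Grothendieck--Lefschetz
theorem for normal projective varieties}, J. Algebraic Geom. {\bf 15} (2006);
arXiv:math/0511134.

\bibitem{Reid} M.~Reid, {\it Nonnormal del Pezzo surfaces}, Publ. RIMS {\bf 30}
(1994).

\bibitem{SC} V.~V.~Shokurov, S.~R.~Choi, {\it Geography of log models: theory
and applications}, Cent. Eur. J. Math. {\bf 9} (2011).

\end{thebibliography}
\end{document}
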